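\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\SOM}{\mathrm{SOM}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\ATIME}{\mathrm{ATIME}}
\newcommand{\LOGCFL}{\mathrm{LOGCFL}}
\newcommand{\tally}{\mathrm{tally}}
\newcommand{\push}{\mathrm{push}}
\newcommand{\pop}{\mathrm{pop}}
\newcommand{\nand}{\mathrm{nand}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mQ}{\text{\rm mon-}Q}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\ol}[1]{\overline{#1}}

\title[On monoidal and groupoidal quantifiers and alternating machines]
{On Second-Order Monadic Monoidal and Groupoidal Quantifiers and
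Alternating Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kontinen and
Vollmer that second-order monadic monoidal quantifiers with built-in
arithmetic capture $\ATIME(n)$, and that the groupoidal ones capture
$2^{\LOGCFL}$, even without nesting. The proof compares the logics
directly with alternating machines. It uses no circuits, no
$\mathrm{BIT}$ predicate, and none of the results on first-order
generalized quantifiers on which the original proof rests.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The subject of this paper is the expressive power of
second-order monadic monoidal and groupoidal quantifiers over strings.
Such a quantifier runs through all tuples of sets of positions and writes
one letter for each tuple. It then asks whether the resulting word belongs
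to the word-problem of a fixed finite monoid or groupoid; in effect,
whether it belongs to a fixed regular or context-free language. There are
two natural orders on the tuples, and hence two semantics, $Q^1_L$ and
$Q^\star_L$.

The first-order versions of these quantifiers are well understood.
Barrington, Immerman and Straubing \cite{BIS} and Lautemann, McKenzie,
Schwentick and Vollmer \cite{LMSV} proved, respectively,
\begin{equation}\label{first}
\FO(Q_{\Mon},+,\times)\equiv \mathrm{NC}^1,\qquad
Q_{\Grp}\mathrm{QF}\equiv\FO(Q_{\Grp},+,\times)\equiv\LOGCFL,
\end{equation}
where $\mathrm{QF}$ stands for quantifier-free formulas without
arithmetic. The second-order quantifiers were introduced in \cite{BV}.
Without arithmetic, the monoidal quantifiers $Q^1_L$ define only regular
languages \cite{GV}. Kontinen and Vollmer \cite[Sections 3 and 5]{KV}
showed that
\begin{equation}\label{mainmon}
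\SOM(\mQ^\star_{\Mon},+,\times)\equiv\SOM(\mQ^1_{\Mon},+,\times)
\equiv\ATIME(n)
\end{equation}
and that
\begin{equation}\label{maingrp}
\begin{split}
\mQ^\star_{\Grp}\FO&\equiv\mQ^1_{\Grp}\FO(+,\times)\\
&\equiv\SOM(\mQ^\star_{\Grp})\equiv\SOM(\mQ^1_{\Grp})\equiv2^{\LOGCFL}.
\end{split}
\end{equation}
Their proof, the only one we know of, translates formulas to the
first-order level over exponentially larger structures, applies
\eqref{first}, and translates back. Most of the work thus lies in
\eqref{first}. Its proofs use logarithmic-time uniformity, a
$\LOGCFL$-complete groupoid \cite{BLM}, the circuit characterization of
$\LOGCFL$ \cite{Ven}, the definability of $\mathrm{BIT}$ from $+$ and
$\times$, and a stepwise absorption of quantifiers into a context-free
language.

Here we prove \eqref{mainmon} and \eqref{maingrp} without any of this (see
Theorem~\ref{main}). The second-order level is in fact the easier one,
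because a tuple of sets can hold a machine configuration cell by cell,
where a first-order formula can read it. So one groupoidal quantifier can
simply list all moves of an alternating machine, and one monoidal
quantifier can evaluate its game tree. In the other direction, an
alternating machine checks a product by guessing its two factors. The
collapse in \eqref{maingrp} then needs no separate argument. We assume
only textbook facts about grammars, pushdown automata and Turing machines.

The individual devices are classical, and our contribution is to apply
them at a level where they need little coding. The language $H$ of
Section~\ref{grp} is a variant of Greibach's hardest language \cite{Gre},
which also appears in \cite{LMSV,KV}, and we use it in the manner of
Sudborough \cite{Sud}. Lemma~\ref{parse} and Proposition~\ref{tally} are
versions of Ruzzo's results \cite{Ruz}. Lemma~\ref{compl} is the scaled-up
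form of a theorem of Borodin et al.\ \cite{BCDRT}; we prove it by inductive
counting \cite{Imm,Sze} on the size of trees, which needs no depth
reduction. Lemma~\ref{count} uses Nepomnja\v{s}\v{c}i\u{\i}'s recursion
\cite{Nep}, and Lemma~\ref{game} follows Lynch \cite{Lyn} (see also
\cite{MO}). Proposition~\ref{monlow} is Barrington's commutator
construction \cite{Bar}, which was applied to computation trees in
\cite{HLSVW} (see also \cite{BFLW}). Padding the quantified word with a
neutral letter is taken from \cite{BV}.

\section{Preliminaries}

\noindent A nonempty string $w$ of length $n$ is viewed as a structure on
$\{0,\dots,n-1\}$, with the order $<$ and one unary predicate for each
letter. First-order and second-order monadic logic are denoted by $\FO$
and $\SOM$. The built-in ternary predicates $+$ and $\times$ are available
only when displayed. The symbols $\le$ and $\equiv$ compare the classes of
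languages defined.

\subsection{Generalized quantifiers}

A \emph{groupoid} $G$ is a finite set with a binary operation that has an
identity, and it is a \emph{monoid} if the operation is associative. For
$S\subseteq G$, the \emph{word-problem} $\mathcal W(S,G)$ consists of the
words over $G$ whose product, under some bracketing, lies in $S$.

\begin{defi}
Let $L$ be a language over the alphabet $(a_1,\dots,a_s)$, and let
$\ol X=(X_1,\dots,X_k)$ be set variables. The \emph{code} of an instance
of $\ol X$ is a string of $kn$ bits, numbered from $0$. Whether $i\in X_j$
is recorded in bit $(j-1)n+i$ for the semantics $Q^\star_L$, and in bit
$ki+j-1$ for the semantics $Q^1_L$. To evaluate
$Q_L\ol X[\varphi_1,\dots,\varphi_{s-1}]$, go through the instances in
lexicographic order of their codes. For each one write $a_i$, where $i$ is
least such that $\varphi_i$ holds, or write $a_s$ if there is no such $i$.
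The formula is true iff the word so obtained is in $L$.
\end{defi}

We shall specify such a formula by giving the letter as a function of the
code. The logic $\mQ_L\FO$ allows one application of $Q_L$ to first-order
formulas, and $\SOM(\mQ_L)$ adds $Q_L$ to $\SOM$ with arbitrary nesting.
The subscripts $\Mon$ and $\Grp$ denote the unions of these logics over
all word-problems of monoids and of groupoids. Where the superscript $1$
or $\star$ is omitted, the statement applies to both semantics.

Word-problems are context-free: let each $g\in G$ be a nonterminal that
produces the letter $g$ and every pair with product $g$. Conversely
(Valiant, see \cite{BLM}), take a grammar for $L\setminus\{\epsilon\}$ in
Chomsky normal form. Multiply sets of nonterminals by
\[UV=\{A\mid A\to BC\text{ for some }B\in U,\ C\in V\},\]
and adjoin an identity. If each letter $a$ is replaced by
$\{A\mid A\to a\}$, then a nonempty word is in $L$ iff some bracketing
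yields a set containing the start symbol. Hence a quantifier $Q_L$ with
$L$ context-free can always be replaced by a groupoidal one.

For any constant $c$, formulas can speak of numbers below $cn$ and of
strings of length $cn$. Indeed, write $p=qn+r$ with $q<c$ and $r<n$. A
quantifier over $p$ is then a finite disjunction or conjunction of
quantifiers over $r$, and a string is stored in one set for each value of
$q$ and each letter. The order of these numbers is definable in $\FO$, and
their addition is definable in $\FO(+)$ by treating the carry separately.
In particular,
\begin{equation}\label{bits}
\text{bit $p$ of the code is definable in $\FO$ for $Q^\star_L$, and in
$\FO(+)$ for $Q^1_L$.}
\end{equation}
This lets us treat the two semantics together.

\subsection{Complexity theory}\label{compth}

Our alternating machines \cite{CKS} have several one-way infinite tapes,
with the input on the first. A configuration is either accepting, or
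rejecting, or it is existential or universal with two (possibly equal)
successors. An \emph{accepting subtree} keeps one successor at each
existential node and both at each universal node, is finite, and has only
accepting leaves. A machine \emph{verifies} a claim by branching
universally, checking the claim on one branch and continuing on the other.

As usual, $\ATIME(n)$ refers to time $O(n)$. We write
\[\TS=\mathrm{ASPACE\text{-}TREESIZE}(n,2^{O(n)})\]
for the class of languages accepted in space $O(n)$ in such a way that
every accepted input has an accepting subtree with $2^{O(n)}$ nodes.

The class $\LOGCFL$ consists of the languages that reduce in logarithmic
space to a context-free language. For $K\subseteq\{0,1\}^+$, let
$\tally(K)$ be the set of strings $1^N$ such that $N$ has binary
representation $1w$ with $w\in K$. Then
$2^{\LOGCFL}=\{K\mid\tally(K)\in\LOGCFL\}$. Other alphabets are first
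encoded by binary blocks of fixed length.

A formula with free variables is regarded as a language by marking the
values of the variables on extra tracks. Atomic formulas are decidable in
deterministic linear time; for $x\times y=z$, add repeatedly and stop once
the sum exceeds $z$. In both $\ATIME(n)$ and $\TS$, a conjunction is a
universal branching, and $\exists x$ or $\exists X$ amounts to guessing a
track. So when we prove an upper bound by induction on formulas, only
negation and $Q_L$ need attention.

\section{Groupoidal quantifiers}\label{grp}

\noindent In this section we show that the groupoidal logics in
\eqref{maingrp} all capture $\TS$. The first two lemmas deal with negation
and with $Q_L$.

\begin{lem}\label{compl}
The class $\TS$ is closed under complement.
\end{lem}

\begin{proof}
Fix a machine with space bound $cn$, tree-size bound $T=2^{cn}$ and
initial configuration $C_0$. We consider only configurations within the
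space bound. Call a pair $(C,r)$ \emph{good} if $C$ is the root of an
accepting subtree with exactly $r$ nodes. Thus $(C,s+1)$ is good iff
\begin{itemize}
\item $C$ is accepting and $s=0$, or
\item $C$ is existential and $(D,s)$ is good for a successor $D$, or
\item $C$ is universal with successors $D,E$, and $(D,r)$ and $(E,s-r)$
are good for some $0<r<s$.
\end{itemize}
By following this recurrence, a good pair with $r\le T$ can be verified in
space $O(n)$ and tree size $2^{O(n)}$.

Let $\nu_s$ be the number of good pairs $(C,r)$ with $r\le s$. Given
$\nu_s$, we can \emph{decide} whether such a pair is good. Run through all
these pairs, guess for each whether it is good, verify the positive
guesses, and reject unless there are exactly $\nu_s$ of them. The only way
to avoid rejection is to guess correctly throughout, so the guess made for
the pair in question is the answer. By the recurrence we can then decide
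whether $(C,s+1)$ is good for each $C$ in turn, and so compute
$\nu_{s+1}$.

Starting from $\nu_0=0$, compute $\nu_T$, and accept iff no $(C_0,r)$ with
$r\le T$ is good. This uses space $O(n)$. The main branch consists of
loops of length $2^{O(n)}$ nested to constant depth, and each verification
has size $2^{O(n)}$.
\end{proof}

\begin{lem}\label{parse}
Let $L$ be context-free. Suppose each input $w$ determines a nonempty word
$v_w$ whose length is $2^{O(n)}$ and is computable in linear space.
Suppose also that the claims ``letter $i$ of $v_w$ is $a$'' can be
verified in space $O(n)$ and tree size $2^{O(n)}$. Then
$\{w\mid v_w\in L\}\in\TS$.
\end{lem}

\begin{proof}
Take a grammar in Chomsky normal form. To verify that a nonterminal
derives the factor of $v_w$ between two given positions, guess a
production and a splitting point, and branch universally to the two parts.
For a factor of length one, guess a terminal production and verify the
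letter. The positions take $O(n)$ bits, and a parse tree has $O(|v_w|)$
nodes.
\end{proof}

\begin{prop}\label{grpup}
$\SOM(\mQ_{\Grp},+,\times)\le\TS$.
\end{prop}

\begin{proof}
We use induction on formulas. Negation is covered by Lemma~\ref{compl}.
For $Q_L\ol X[\varphi_1,\dots,\varphi_{s-1}]$, apply Lemma~\ref{parse} to
the word of length $2^{kn}$ that the quantifier writes. A claim about its
letter $i$ is a Boolean combination of the $\varphi_j$ at the instance
with code $i$, so it can be verified by the induction hypothesis and
Lemma~\ref{compl}.
\end{proof}

One fixed language suffices for the converse. A \emph{Dyck word} is a word
over $a,b,\bar a,\bar b$ that can be emptied by repeatedly deleting
factors $a\bar a$ and $b\bar b$.

\begin{defi}
Given a word over $(a,b,\bar a,\bar b,\#,e)$, delete all letters $e$ and
cut the result into \emph{blocks} at the letters $\#$. The word belongs to
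$H$ iff some of its blocks, concatenated in their original order, form a
nonempty Dyck word.
\end{defi}

The language $H$ is context-free, since a pushdown automaton can guess
which blocks to keep.

\begin{prop}\label{grplow}
$\TS\le\mQ^\star_H\FO$ and $\TS\le\mQ^1_H\FO(+)$.
\end{prop}

\begin{proof}
Let $M$ accept a language in $\TS$ in space $cn$. Represent a
configuration by $\ell$ bit strings of length $n$. The $\ell$ bits at
position $i$ are not all zero, and they describe the state, the cells
$i,n+i,\dots,(c-1)n+i$ of every tape, and the heads on these cells. By
concatenating the strings we regard a configuration as a positive number
below $2^{\ell n}$. Choose $\ell\ge2$ so large that $2^{\ell n}$ also
exceeds the tree-size bound. The \emph{rules} are the triples
\begin{center}
\begin{tabular}{ll}
$(0,C_0,0)$, & where $C_0$ is the initial configuration on $w$,\\
$(C,0,0)$, & where $C$ is accepting,\\
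$(C,D,0)$, & where $C$ is existential and $D$ is a successor,\\
$(C,D,E)$, & where $C$ is universal with successors $D,E$.
\end{tabular}
\end{center}
Being a rule is a first-order property of $w$ and the bits of the triple,
because a step changes only the state, the scanned cells and the head
marks, and each head moves at most one cell.

Put $\push(C)=ba^{C-1}$ and $\pop(C)=\bar a^{\,C-1}\bar b$ for $C\ge1$,
and $\push(0)=\pop(0)=\epsilon$. The block of a rule $(C,D,E)$ is
\[\pop(C)\,\push(D)\,\push(E).\]
Let $V$ be the word that lists the blocks of all rules, each followed by
$\#$, and repeats this list $2^{\ell n}$ times. We claim that $V\in H$ iff
$M$ accepts $w$.

Read a sequence of such blocks with a stack, as in the usual test for Dyck
words. Between blocks the stack holds a sequence of words $\push(C)$, and
for $C\ge1$ the word $\pop(C)$ can be read iff the topmost of these is
$\push(C)$. If $M$ accepts $w$, choose the block of $(0,C_0,0)$ from the
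first copy of the list. Then traverse an accepting subtree with fewer than
$2^{\ell n}$ nodes depth first, choosing the rule used at each node from
the next copy. This gives a nonempty Dyck word. Conversely, suppose some
choice of blocks gives a nonempty Dyck word. Every configuration put on
the stack is removed by a rule whose successor configurations are removed
later. By backward induction, each of them is the root of an accepting
subtree. The first block chosen must be that of $(0,C_0,0)$, since all
others begin with a closing bracket. So $M$ accepts $w$.

It remains to write $V$. Quantify $6\ell$ sets, and read their code as six
numbers $R,C,D,E,J,Z$ of $\ell n$ bits each, in this order. Write $\#$ if
$J\ge3$. If $J<3$ and $(C,D,E)$ is a rule, write
\begin{center}
\begin{tabular}{lll}
for $J=0$: & $\bar a$ if $0<Z<C$, & $\bar b$ if $0<Z=C$;\\
for $J=1$: & $b$ if $0=Z<D$, & $a$ if $0<Z<D$;\\
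for $J=2$: & $b$ if $0=Z<E$, & $a$ if $0<Z<E$.
\end{tabular}
\end{center}
In all other cases write $e$. As $J$ and $Z$ vary, a rule produces its
block, and $R$ repeats the list. The word written is therefore $V$, up to
letters $e$ and empty blocks. Binary numbers can be compared in $\FO$, so
the proposition follows from \eqref{bits}.
\end{proof}

\begin{thm}\label{grpthm}
The logics $\mQ^\star_{\Grp}\FO$, $\mQ^1_{\Grp}\FO(+)$,
$\SOM(\mQ^\star_{\Grp})$ and $\SOM(\mQ^1_{\Grp})$ all capture $\TS$. The
same holds if $+$ and $\times$ are built in.
\end{thm}

\begin{proof}
By Propositions~\ref{grpup} and~\ref{grplow}, it only remains to define
$x+y=z$ in $\SOM(\mQ^1_H)$. We do so by counting, as in \cite{LMSV}.
Quantify one set $X$. Write $a$ if $X=\{i\}$ with $0<i\le y$, write
$\bar a$ if $X=\{0,i\}$ with $x<i\le z$, and write $e$ otherwise. The sets
containing $0$ come last, so the word is in $H$ iff $y=z-x>0$. The case
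$y=0$ is first-order.
\end{proof}

\section{Monoidal quantifiers}

\noindent We turn to \eqref{mainmon} and again start with the upper bound.

\begin{prop}\label{monup}
$\SOM(\mQ_{\Mon},+,\times)\le\ATIME(n)$.
\end{prop}

\begin{proof}
We use induction on formulas. For negation, dualize the machine. For a
quantifier $Q_L$ that binds $k$ sets, let $L=\mathcal W(S,G)$. The machine
maintains a bit string $p$ and an element $g\in G$, and claims that the
letters whose codes begin with $p$ have product $g$. Initially $p$ is
empty and $g\in S$ is guessed. In each round it guesses $g_0,g_1$ with
$g_0g_1=g$, chooses a bit $i$ universally, appends $i$ to $p$, and
replaces $g$ by $g_i$. By associativity, the old claim is true iff some
guess makes both new claims true. After $kn$ rounds of constant time, $p$
is a complete code. The machine copies it to $k$ tracks and checks the
letter by the induction hypothesis.
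\end{proof}

For the lower bound we describe a single computation path by a formula.
To locate the heads, we need to count.

\begin{lem}\label{count}
The relation $|A\cap[x,y)|=z$ is definable in $\SOM(+,\times)$.
\end{lem}

\begin{proof}
The cases $n\le16$ are first-order. Otherwise let $B$ be the largest
number with $B^2<n$. Then $B\ge4$ and $n\le(B+1)^2\le(B-1)^3$, so every
position has three digits in base $B$. A sequence of positions
$x_0,\dots,x_{B-1}$ can be stored in three sets: put $iB+d$ in the $j$th
set iff the $j$th digit of $x_i$ is $d$. Hence we can quantify over such
sequences.

Let $\theta_0(x,y,z)$ be a first-order formula saying that
$0\le y-x\le1$ and $|A\cap[x,y)|=z$. Let $\theta_{r+1}(x,y,z)$ say that
there are sequences
\[x=x_0\le\dots\le x_{B-1}=y\quad\text{and}\quad
0=z_0\le\dots\le z_{B-1}=z\]
with $\theta_r(x_i,x_{i+1},z_{i+1}-z_i)$ for all $i<B-1$. By induction,
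$\theta_r(x,y,z)$ holds iff $0\le y-x\le(B-1)^r$ and $|A\cap[x,y)|=z$. So
$\theta_3$ is the required formula.
\end{proof}

By adding the counts for its $c$ pieces, we can also count the occurrences
of a letter in any prefix of a string of length $cn$.

\begin{lem}\label{game}
For $K\in\ATIME(n)$ there are an even constant $c$ and a formula $\psi(u)$
of $\SOM(+,\times)$, where $u=u_1\cdots u_m$ is a string of $m=cn$ bits,
such that
\begin{equation}\label{gameeq}
w\in K\iff\exists u_1\forall u_2\cdots\exists u_{m-1}\forall u_m\;
\bigl(w\models\psi(u)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Take a machine for $K$. Insert idle steps so that existential and
universal steps alternate, beginning with an existential one, and let the
machine idle once it has accepted or rejected. For a suitable even $c$, it
suffices that $\psi(u)$ says that the path with choices $u$ has accepted
after $m$ steps.

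The formula asserts that there is a string $\delta_1\cdots\delta_m$ of
transitions with two properties. First, $\delta_t$ is a transition for the
choice $u_t$, each transition starts in the state in which the previous
one ends, $\delta_1$ starts in the initial state, and $\delta_m$ ends in
an accepting state. Second, on each tape, $\delta_t$ reads the symbol
written by the last earlier transition that had the same head position, or
the initial content of that cell if there is no such transition. The head
position of $\delta_t$ is the number of right moves minus the number of
left moves among $\delta_1,\dots,\delta_{t-1}$, which is definable by
Lemma~\ref{count}. By induction on $t$, these conditions force
$\delta_1\cdots\delta_m$ to be the path with choices $u$.
\end{proof}

\begin{prop}\label{monlow}
Let $\sigma$ be a $3$-cycle in the symmetric group $S_5$, and let
$L=\mathcal W(\{\sigma\},S_5)$. Then
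$\ATIME(n)\le\SOM(\mQ_L,+,\times)$.
\end{prop}

\begin{proof}
The commutator of $(1\,2\,3)$ and $(3\,4\,5)$ is a $3$-cycle, and all
$3$-cycles are conjugate in $S_5$. So
$\sigma^{-1}=\alpha\beta\alpha^{-1}\beta^{-1}$ for some $3$-cycles
$\alpha,\beta$. Write these four factors as $\gamma_i\sigma\gamma_i^{-1}$
for $i=1,\dots,4$, and put
\begin{align*}
\nand(x,y)&=\sigma\,(\gamma_1x\gamma_1^{-1})(\gamma_2y\gamma_2^{-1})
(\gamma_3x\gamma_3^{-1})(\gamma_4y\gamma_4^{-1})\\
&=g_0\,x\,g_1\,y\,g_2\,x\,g_3\,y\,g_4,
\end{align*}
where $g_0,\dots,g_4$ are constants. For $x,y\in\{1,\sigma\}$, the value
is $1$ if $x=y=\sigma$. Otherwise the four brackets cancel and the value
is $\sigma$. So this is negated conjunction, with $\sigma$ as true and $1$
as false.

Take $\psi$ and $m=cn$ from Lemma~\ref{game}. For $|u|=m$, let $\val(u)$
be $\sigma$ if $\psi(u)$ holds and $1$ if not. For shorter $u$, let
$\val(u)=\nand(\val(u0),\val(u1))$. Two levels of negated conjunctions
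form a disjunction of conjunctions, so \eqref{gameeq} says that $w\in K$
iff $\val(\epsilon)=\sigma$.

Now quantify $4c$ sets and read their code as $m$ digits in base $16$.
Call $1,3,5,7$ the \emph{branch digits}, and let them stand for the bits
$0,1,0,1$, respectively. Write
\begin{itemize}
\item $\val(u)$, if all digits are branch digits and stand for $u$;
\item $g_j$, if the first digit that is not a branch digit is $2j\le8$ and
all later digits are $0$;
\item $1$, in all other cases.
\end{itemize}
These cases are definable from $\psi$ by \eqref{bits}. Let $p$ be a string
of at most $m$ branch digits, standing for $u$. We claim that the letters
whose codes begin with $p$ have product $\val(u)$. For $|p|=m$ this is the
definition. For shorter $p$, by downward induction, the next digits
$0,1,\dots,8$ contribute
\[g_0,\ \val(u0),\ g_1,\ \val(u1),\ g_2,\ \val(u0),\ g_3,\ \val(u1),\ g_4,\]
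and the digits $9,\dots,15$ contribute $1$. This proves the claim. Taking
$p$ empty, we see that the word written is in $L$ iff $w\in K$.
\end{proof}

\begin{rem}\label{single}
The same proof gives $\mQ_{\Mon}\FO(+,\times)\equiv\ATIME(n)$, whereas
\cite{KV} shows only that this logic defines PSPACE-complete languages.
Indeed, write $\psi$ as a prefix of set quantifiers followed by a
first-order formula, using singletons for first-order variables where
necessary. Replace each set quantifier by $2n$ further alternating bit
quantifiers in \eqref{gameeq}; those of the matching kind spell out the
set, and the others are ignored. Then \eqref{gameeq} holds with a larger
$c$ and with $\psi\in\FO(+,\times)$, and the formula built above applies
$Q_L$ to formulas of $\FO(+,\times)$.
\end{rem}

\section{Complexity results}

\noindent It remains to identify the class $\TS$. The results of
Section~\ref{grp} already supply both inclusions.

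\begin{prop}\label{tally}
$\TS=2^{\LOGCFL}$.
\end{prop}

\begin{proof}
Let $N$ have binary representation $1w$, so that $n=\lfloor\log N\rfloor$.

Suppose $f$ is a logarithmic-space reduction of $\tally(K)$ to a
context-free language. By appending an end marker we may assume that its
values are nonempty. Given $w$, we can simulate $f$ on $1^N$ in space
$O(n)$, keeping the position of the input head in binary. This yields the
length, which is $2^{O(n)}$, and any desired letter of $f(1^N)$. So
$K\in\TS$ by Lemma~\ref{parse}.

Conversely, let $K\in\TS$, and take the sentence of $\mQ^\star_H\FO$ given
by Proposition~\ref{grplow}. On input $1^N$ with $N\ge2$, count the input
to obtain $w$, run through all codes, and print the letter for each by
evaluating the first-order formulas. On other inputs print nothing. This
takes space $O(n)=O(\log N)$ and reduces $\tally(K)$ to $H$.

For other alphabets, both arguments only need an extra step that encodes
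or decodes the binary blocks.
\end{proof}

We have now proved the theorem of Kontinen and Vollmer.

\begin{thm}\label{main}
Over every string signature, the following hold.
\begin{enumerate}
\item $\SOM(\mQ^\star_{\Mon},+,\times)\equiv\SOM(\mQ^1_{\Mon},+,\times)
\equiv\ATIME(n)$.
\item Each of the logics $\mQ^\star_{\Grp}\FO$,
$\mQ^1_{\Grp}\FO(+,\times)$, $\SOM(\mQ^\star_{\Grp})$ and
$\SOM(\mQ^1_{\Grp})$ captures $2^{\LOGCFL}$, with or without further
built-in $+$ and $\times$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is given by Propositions~\ref{monup} and~\ref{monlow}, and part
(2) by Theorem~\ref{grpthm} and Proposition~\ref{tally}.
\end{proof}

Table~\ref{summary} lists the built-in predicates that our proofs use.

\begin{table}[ht]
\caption{The characterizations proved above}\label{summary}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Logic & Built-ins besides $<$ & Class & Result\\
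\hline\hline
$\SOM(\mQ_{\Mon})$ & $+,\times$ & $\ATIME(n)$ & Thm~\ref{main}\\
$\mQ_{\Mon}\FO$ & $+,\times$ & $\ATIME(n)$ & Rem~\ref{single}\\
\hline
$\SOM(\mQ_{\Grp})$ & none & $2^{\LOGCFL}$ & Thm~\ref{main}\\
$\mQ^\star_{\Grp}\FO$ & none & $2^{\LOGCFL}$ & Thm~\ref{main}\\
$\mQ^1_{\Grp}\FO$ & $+$ & $2^{\LOGCFL}$ &
Thm~\ref{grpthm}, Prop~\ref{tally}\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}

\noindent The direct proof shows where arithmetic is used. For monoidal
quantifiers, multiplication serves only to locate the heads of the
machine. For groupoidal quantifiers, multiplication is not used at all,
and addition serves only to read the interleaved code of $Q^1_L$. Kontinen
and Vollmer ask whether $\mQ^1_{\Grp}\FO\equiv\mQ^\star_{\Grp}\FO$. By
Theorem~\ref{grpthm}, this is the question whether that one use of
addition can be avoided. We do not address it here.

\end{document}
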